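\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\nd}{nd}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}
\title[A short proof of Cao's vanishing theorem]
{Minimal representatives and a short proof of Cao's vanishing theorem
on compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(L,\varphi)$ be a pseudo-effective line bundle over a compact K\"ahler
manifold. We show that the representative of least norm of a class in
$H^p(X,K_X\otimes L\otimes\cI(\varphi))$ satisfies a Bochner inequality for the
curvature of every less singular metric with the same multiplier ideal.
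Applied to a single auxiliary metric, this gives Cao's
Kawamata-Viehweg-Nadel type vanishing theorem. The proof needs no uniform
integrability theorem, no complete K\"ahler metric and no estimate on
\v{C}ech cochains.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$.
We consider a pseudo-effective line bundle $(L,\varphi)$, that is, a line bundle
with a singular metric $h_0e^{-\varphi}$ whose curvature $\theta+dd^c\varphi$ is
a positive current. J.~Cao \cite{Cao} attached to this pair a numerical dimension
$\nd(L,\varphi)$ (cf.\ Definition~\ref{def:nd}) and proved a vanishing theorem in
degrees greater than $n-\nd(L,\varphi)$. We derive his theorem from two opposite
inequalities for the following class of forms.

\begin{defn}
A continuous real $(1,1)$-form $\gamma$ on $X$ is \emph{admissible} if there is a
quasi-psh function $\psi$ such that
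$$\psi\geq\varphi,\qquad \cI(\psi)=\cI(\varphi),\qquad
\theta+dd^c\psi\geq\gamma .$$
\end{defn}

For $1\leq p\leq n$, let $\sigma_p(\gamma)$ be the sum of the $p$ smallest
eigenvalues of $\gamma$ with respect to $\omega$.

\begin{prop}\label{prop:upper}
Let $f$ be the $(n,p)$-form of least $L^2(e^{-\varphi})$ norm in a class of
$H^p(X,K_X\otimes L\otimes\cI(\varphi))$. Every admissible form $\gamma$ satisfies
$$\int_X\sigma_p(\gamma)\,|f|^2e^{-\varphi}\,dV\leq 0 .$$
\end{prop}

\begin{prop}\label{prop:lower}
Assume that $n-\nd(L,\varphi)<p\leq n$, and let $\mu$ be an absolutely continuous
probability measure on $X$. Some admissible form $\gamma$ satisfies
$$\int_X\sigma_p(\gamma)\,d\mu>0 .$$
\end{prop}

The choice $\mu=|f|^2e^{-\varphi}dV$ then gives the vanishing theorem. In its
statement, $\cI_+(\varphi)=\bigcup_{s>0}\cI((1+s)\varphi)$.

\begin{thm}[\cite{Cao}, \cite{GZ1}]\label{thm:main}
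For all $p\geq n-\nd(L,\varphi)+1$ we have
$$H^p(X,K_X\otimes L\otimes\cI_+(\varphi))
=H^p(X,K_X\otimes L\otimes\cI(\varphi))=0 .$$
\end{thm}

Cao treated $\cI_+(\varphi)$, and the case of $\cI(\varphi)$ followed when Guan and
Zhou \cite{GZ1} proved that the two sheaves are equal. Our argument treats
$\cI(\varphi)$ directly. The equality serves only to return to Cao's wording, and
the appendix recalls a half-page proof of it.

The simplest earlier proof that we know is Demailly's version
\cite[Section 5]{Dem15} of Cao's argument; the variants in \cite{Wu20} and
\cite{MQZ} use the same construction. There, Monge-Amp\`ere equations in a
degenerating sequence of classes produce a sequence of singular metrics, and the
main work is to make the analysis uniform along this sequence. One bounds the norms
by the uniform Skoda integrability theorem and H\"older's inequality. One solves
$\dbar$ up to an error, using complete K\"ahler metrics on Zariski open sets. As the
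errors lie in different Hilbert spaces, one converts them into \v{C}ech cocycles
with uniform bounds and concludes in a Fr\'echet topology.

These three steps disappear here. We fix one auxiliary weight $\psi$ and let $t$
tend to $0$ in $(1-t)\varphi+t\psi$. The curvature of this weight is at least
$t\gamma$, and the factor $t$ cancels in the Bochner inequality for a minimal
representative. In the limit the metric is $\varphi$ again, so no bound on $\psi$
is ever needed.

We keep Demailly's approximation, resolution of singularities and Yau's theorem.
The use of Yau's theorem and the eigenvalue estimate in Section 4 come from
Mourougane \cite{Mou}, Demailly-Peternell \cite{DPe} and \cite{Cao}.
Lemma~\ref{lem:ideal} is the comparison of integrals of
Demailly-Peternell-Schneider \cite{DPS}. Harmonic representatives were used in
this subject by Enoki \cite{Eno}, and for singular metrics in \cite{DPS},
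\cite{Mat} and \cite{Wu19}, which contain close relatives of
Proposition~\ref{prop:bochner}. Smoothing a weight with a bounded loss of
curvature on a small set is a device of \cite{Dem82}. Our contribution is
Proposition~\ref{prop:upper} and the resulting reduction to one metric.

Section 2 collects the standard facts that we use and defines $\nd(L,\varphi)$.
Section 3 proves Proposition~\ref{prop:upper}. Section 4 proves
Proposition~\ref{prop:lower} and Theorem~\ref{thm:main}.

\section{Multiplier ideals and numerical dimension}

\noindent\textbf{Convention:} We write $dd^c=i\partial\dbar$. The metric $h_0$ is
smooth, with curvature $\theta=i\Theta_{h_0}(L)$. Pointwise norms and the volume
form $dV$, often omitted, are those of $h_0$ and $\omega$. For a quasi-psh function
$\psi$, the ideal $\cI(\psi)$ consists of the holomorphic germs $g$ with
$|g|^2e^{-\psi}$ locally integrable (the exponent is written $-2\psi$ in
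\cite{Cao}). After rescaling $\omega$ and adding a constant to $\varphi$, we assume
$$\theta\leq\omega\qquad\text{and}\qquad\varphi\leq0 .$$

Set $\|f\|_\psi^2=\int_X|f|^2e^{-\psi}$, and let $L^2_\psi$ be the corresponding
Hilbert space of sections of a given hermitian bundle. Among $L$-valued
$(n,p)$-forms, put
$$Z^p_\psi=\{f\in L^2_\psi:\dbar f=0\},\qquad
B^p_\psi=\{\dbar u: u\in L^2_\psi,\ \dbar u\in L^2_\psi\},$$
where $\dbar$ is taken in the sense of distributions. By H\"ormander's estimate on
balls, the sheaves of $(n,q)$-forms $u$ with $u$ and $\dbar u$ locally in $L^2_\psi$
are a fine resolution of the coherent sheaf $K_X\otimes L\otimes\cI(\psi)$
(cf.\ \cite[Chapter 5]{Dem12}). Hence
\begin{equation}\label{eq:dolbeault}
H^p(X,K_X\otimes L\otimes\cI(\psi))=Z^p_\psi/B^p_\psi .
\end{equation}
This space has finite dimension. Thus $B^p_\psi$, the range of a closed operator,
is closed by the open mapping theorem. Each class therefore contains a unique form
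of least norm, which we call \emph{$\psi$-minimal}.

If $\psi\geq\varphi$ and $\cI(\psi)=\cI(\varphi)$, the resolution for $\varphi$ is
included in the one for $\psi$, and they resolve the same sheaf. The inclusion is
then an isomorphism in cohomology. In particular,
\begin{equation}\label{eq:same}
B^p_\psi\cap L^2_\varphi=B^p_\varphi .
\end{equation}

We use Demailly's Bergman kernel approximation \cite{Dem92} in the form below. See
\cite[Theorem 1.6]{Dem15} and its proof for the description of the poles, and
\cite[Theorem 3.2]{DPa} for the smoothness assertions.

\begin{thm}\label{thm:approx}
Let $\psi$ be quasi-psh with $\theta+dd^c\psi\geq\gamma$, where $\gamma$ is
continuous. For $m$ in a sequence of integers tending to infinity, there are
quasi-psh functions $\psi_m$ and positive numbers $\tau_m\to0$ such that:

$(i)$ $\psi_m$ decreases to $\psi$, and $\theta+dd^c\psi_m\geq\gamma-\tau_m\omega$.

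$(ii)$ Locally $\psi_m=\frac1m\log\sum_j|g_j|^2+O(1)$, where the $g_j$ are finitely
many generators of $\cI(m\psi)$, and $\psi_m$ is smooth outside their common zeros.

$(iii)$ For each $m$ there is a composition $\pi:Y\to X$ of blow-ups with smooth
centers such that $\pi^*(\theta+dd^c\psi_m)=[D]+\beta$, with $D$ an effective
$\mathbb R$-divisor and $\beta$ a smooth form.
\end{thm}

Let $\varphi_m$ be the sequence obtained for $\psi=\varphi$ and $\gamma=0$. Let
$T_m$ be the smooth form $\theta+dd^c\varphi_m$ on $X_m=\{\varphi_m>-\infty\}$,
i.e.\ the absolutely continuous part of this current.

\begin{defn}[\cite{Cao}]\label{def:nd}
The numerical dimension $\nd(L,\varphi)$ is the largest integer $d$ such that
$$\lim_{m\to\infty}\int_{X_m}T_m^d\wedge\xi\neq0$$
for some smooth closed $(n-d,n-d)$-form $\xi$ on $X$.
\end{defn}

\begin{remark}
Cao's definition lets one compute this limit with any quasi-equisingular
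approximation. The sequence $\varphi_m$ is the standard one
(cf.\ \cite{DPS} and \cite[Section 4]{Dem15}).
\end{remark}

\section{A Bochner inequality for minimal representatives}

We shall pass to the limit twice, both times by the following lemma.

\begin{lemma}\label{lem:hilbert}
Let $\psi\leq\psi_k\leq\Psi$ be quasi-psh functions with $\psi_k\to\psi$ almost
everywhere. Let $A$ be a closed affine subspace of $L^2_\Psi$ which meets
$L^2_\psi$. Let $x$ and $x_k$ be the elements of $A$ which minimize
$\|\cdot\|_\psi$ and $\|\cdot\|_{\psi_k}$ respectively. Then
$$x_ke^{-\psi_k/2}\longrightarrow xe^{-\psi/2}\qquad\text{strongly in }L^2 .$$
\end{lemma}

\begin{proof}
The inclusions $L^2_\psi\subset L^2_{\psi_k}\subset L^2_\Psi$ are continuous, so the
minimizers exist and are unique. They satisfy
\begin{equation}\label{eq:norms}
\|x_k\|_{\psi_k}\leq\|x\|_{\psi_k}\leq\|x\|_\psi .
\end{equation}
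Let $ye^{-\psi/2}$ be the weak limit in $L^2$ of a subsequence of
$x_ke^{-\psi_k/2}$. Then $\|y\|_\psi\leq\|x\|_\psi$. The functions
$e^{(\psi_k-\Psi)/2}$ are bounded by $1$ and converge almost everywhere.
Multiplying by them, we see that $x_k\to y$ weakly in $L^2_\Psi$ along the
subsequence. Hence $y\in A$, and so $y=x$. The whole sequence thus converges weakly
to $xe^{-\psi/2}$, and \eqref{eq:norms} makes the convergence strong.
\end{proof}

For a smooth weight $w$ on the compact manifold $X$, the Bochner-Kodaira-Nakano
inequality (cf.\ \cite[Chapter 4]{Dem12}) states that
\begin{equation}\label{eq:bkn}
\int_X\sigma_p(\theta+dd^cw)\,|v|^2e^{-w}\leq\|\dbar v\|_w^2+\|\dbar^*v\|_w^2
\end{equation}
for all $L$-valued $(n,p)$-forms $v$ in the domains of $\dbar$ and of its Hilbert
adjoint $\dbar^*$. We first extend the case of harmonic forms to singular weights.

\begin{prop}\label{prop:bochner}
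Let $\psi$ be quasi-psh with $\theta+dd^c\psi\geq\gamma$, where $\gamma$ is
continuous. If $f\in Z^p_\psi$ is $\psi$-minimal, then
$$\int_X\sigma_p(\gamma)\,|f|^2e^{-\psi}\leq0 .$$
\end{prop}

\begin{proof}
Fix a smooth convex function $\kappa$ on $\mathbb R$, constant for $t\leq-1$ and
equal to $t$ for $t\geq0$. We truncate the functions of Theorem~\ref{thm:approx}
by setting
$$w_m=\kappa(\psi_m+m)-m .$$
The $w_m$ are smooth on $X$ and satisfy $\psi\leq w_m\leq\max(\psi_m,-m)$. So they
are uniformly bounded above and tend to $\psi$. Since $0\leq\kappa'\leq1$, we have
$dd^cw_m\geq-C\omega$ with $C$ independent of $m$. Moreover $w_m=\psi_m$ on the open
set $\{\psi_m>-m\}$, which contains $\{\psi>-m\}$. Therefore
\begin{equation}\label{eq:loss}
\theta+dd^cw_m\geq\gamma-\rho_m\omega,\qquad
\rho_m=\tau_m+C'\,\mathbf 1_{\{\psi\leq-m\}} .
\end{equation}
The $\rho_m$ are uniformly bounded and tend to $0$ almost everywhere.

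In the unweighted $L^2$ space of pairs of forms of bidegrees $(n,p-1)$ and $(n,p)$,
consider the closed affine subspace
$$A=\{(u,v):\ \dbar u+v=f\}.$$
If $(u,v)\in A$ has finite $\psi$-norm, then $v\in f+B^p_\psi$, so
$\|v\|_\psi\geq\|f\|_\psi$. The element of $A$ of least $\psi$-norm is thus $(0,f)$.
Let $(u_m,v_m)$ be the element of least $w_m$-norm. Lemma~\ref{lem:hilbert}, with
$\Psi$ constant, gives
\begin{equation}\label{eq:conv}
\|u_m\|_{w_m}\to0\qquad\text{and}\qquad
|v_m|^2e^{-w_m}\to|f|^2e^{-\psi}\ \text{ in }L^1 .
\end{equation}

For the weight $w_m$, the pair $(u_m,v_m)$ is orthogonal to $(u,-\dbar u)$ for every
$u$ in the domain of $\dbar$. This says that $v_m$ is in the domain of $\dbar^*$
and that $\dbar^*v_m=u_m$. Also $\dbar v_m=\dbar f=0$. By \eqref{eq:bkn} and
\eqref{eq:loss},
$$\int_X(\sigma_p(\gamma)-p\rho_m)\,|v_m|^2e^{-w_m}\leq\|u_m\|^2_{w_m}.$$
We conclude by \eqref{eq:conv} and dominated convergence.
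\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\psi$ be a weight which makes $\gamma$ admissible. For $0\leq t\leq1$ put
$\psi_t=(1-t)\varphi+t\psi$. Since $\theta+dd^c\varphi\geq0$, we have
$$\varphi\leq\psi_t\leq\psi\qquad\text{and}\qquad\theta+dd^c\psi_t\geq t\gamma .$$
Let $f_t$ be the element of least $\psi_t$-norm in the closed affine subspace
$A=f+B^p_\psi$ of $L^2_\psi$. It is $\psi_t$-minimal because
$B^p_{\psi_t}\subset B^p_\psi$, and $f_0=f$ by \eqref{eq:same}. We apply
Proposition~\ref{prop:bochner} to $f_t$ and divide by $t$:
$$\int_X\sigma_p(\gamma)\,|f_t|^2e^{-\psi_t}\leq0\qquad\text{for }0<t\leq1 .$$
By Lemma~\ref{lem:hilbert}, $|f_t|^2e^{-\psi_t}$ tends to $|f|^2e^{-\varphi}$ in
$L^1$ as $t\to0$. This gives the inequality.
\end{proof}

\section{The vanishing theorem}

The auxiliary weight will be a maximum of $\varphi$ and another function. We first
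check that this operation preserves the multiplier ideal.

\begin{lemma}\label{lem:ideal}
Let $\epsilon>0$ and $m\geq1/\epsilon$. If $\Phi$ is quasi-psh and
$\Phi\leq\varphi_m+C$ for some constant $C$, then
$\psi=\max(\varphi,\Phi+\epsilon\varphi)$ satisfies $\cI(\psi)=\cI(\varphi)$.
\end{lemma}

\begin{proof}
Where $\psi>\varphi$, we have $-\epsilon\varphi\leq\varphi_m-\varphi+C$. As
$\varphi\leq0$ and $m\epsilon\geq1$, it follows that
$-\varphi\leq m(\varphi_m-\varphi+C)$ there. So almost everywhere on $X$,
$$e^{-\psi}\leq e^{-\varphi}\leq e^{-\psi}+e^{mC}e^{m(\varphi_m-\varphi)} .$$
By Theorem~\ref{thm:approx} $(ii)$, the last term is locally bounded by a multiple
of $\sum_j|g_j|^2e^{-m\varphi}$ with $g_j\in\cI(m\varphi)$. It is therefore
integrable, and the two ideals agree.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $d=\nd(L,\varphi)$, so that $n-d\leq p-1$, and let $\xi$ be as in
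Definition~\ref{def:nd}. The number $\epsilon\in(0,1)$ will be fixed in Step 2. The
positive constants $C_\xi,c,c',M$ below depend neither on $\epsilon$ nor on $m$.

\medskip
\textbf{Step 1:} A Monge-Amp\`ere equation.

If $\tau_m\leq\epsilon$, each eigenvalue $a$ of $T_m$ is at least $-\epsilon$, so
$a+2\epsilon\geq\max(|a|,\epsilon)$. This gives the pointwise inequality
$$\epsilon^{n-d}\,|T_m^d\wedge\xi|\leq C_\xi\,(T_m+2\epsilon\omega)^n
\qquad\text{on }X_m .$$
By the choice of $\xi$, we can therefore take $m\geq1/\epsilon$ with
$\tau_m\leq\epsilon$ and
\begin{equation}\label{eq:volume}
\int_{X_m}(T_m+2\epsilon\omega)^n>c\,\epsilon^{p-1}\int_X\omega^n .
\end{equation}

Write $\pi^*(\theta+dd^c\varphi_m)=[D]+\beta$ on $Y$, as in
Theorem~\ref{thm:approx} $(iii)$. Since $\pi$ is a composition of smooth blow-ups,
the class $\{\pi^*\omega\}-\{E\}$ is K\"ahler for some effective exceptional
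$\mathbb R$-divisor $E$ (cf.\ \cite[Section 3]{DPa}). Thus
$\pi^*\omega+dd^c\ell=\omega_Y+[E]$, with $\omega_Y$ a K\"ahler form and $\ell$
quasi-psh and smooth outside $E$. The form
$$\alpha=\beta+2\epsilon\pi^*\omega+\epsilon\omega_Y$$
is K\"ahler, and $\int_Y\alpha^n$ is at least the left side of \eqref{eq:volume}.
So for some $b>0$, the smooth volume form
$c\,\epsilon^{p-1}\pi^*\omega^n+b\,\omega_Y^n$ has the same mass as $\alpha^n$.
By Yau's theorem \cite{Yau}, it is equal to $(\alpha+dd^cw)^n$ for a smooth function
$w$ with $\alpha+dd^cw>0$.

Let $X^\circ\subset X_m$ be a dense Zariski open set over which $\pi$ is an
isomorphism and whose preimage avoids $D$ and $E$. On $X^\circ$ we set
$$\Phi=\varphi_m+(\epsilon\ell+w)\circ\pi^{-1},\qquad
S=\theta+3\epsilon\omega+dd^c\Phi .$$
Then $\pi^*S=\alpha+dd^cw$ over $X^\circ$, and consequently
\begin{equation}\label{eq:S}
S>0,\qquad S^n\geq c\,\epsilon^{p-1}\omega^n,\qquad\Phi\leq\varphi_m+O(1).
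\end{equation}
Being bounded above, $\Phi$ extends to a quasi-psh function on $X$ for which the
current $S=\theta+3\epsilon\omega+dd^c\Phi$ is positive.

\medskip
\textbf{Step 2:} The choice of $\epsilon$.

Let $0<\lambda_1\leq\cdots\leq\lambda_n$ be the eigenvalues of $S$ on $X^\circ$. We
have
$$\int_{X^\circ}\lambda_n\,\omega^n\leq n\int_XS\wedge\omega^{n-1}
=n\int_X(\theta+3\epsilon\omega)\wedge\omega^{n-1}\leq4n\int_X\omega^n .$$
By Chebyshev's inequality and the absolute continuity of $\mu$, there is a constant
$M$ such that $\mu\{\lambda_n\leq M\}\geq\frac12$. On this set, \eqref{eq:S} gives
$\lambda_p^{\,p}M^{n-p}\geq c\,\epsilon^{p-1}$. Hence
$$\int_{X^\circ}\lambda_p\,d\mu\geq c'\epsilon^{1-1/p}.$$
We fix $\epsilon$ so small that the right side exceeds $4p\epsilon$. We then choose
a smooth function $0\leq\chi\leq1$ with compact support in $X^\circ$ such that
$\int\chi\lambda_p\,d\mu>4p\epsilon$. The smooth form
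$$\gamma=\chi S-4\epsilon\omega$$
satisfies $\sigma_p(\gamma)\geq\chi\lambda_p-4p\epsilon$, so
$\int_X\sigma_p(\gamma)\,d\mu>0$.

\medskip
\textbf{Step 3:} The form $\gamma$ is admissible.

Add a constant to $\Phi$ so that $\Phi>0$ near the support of $\chi$, and put
$$\psi=\max(\varphi,\Phi+\epsilon\varphi).$$
Then $\psi\geq\varphi$, and $\cI(\psi)=\cI(\varphi)$ by Lemma~\ref{lem:ideal}. Since
$\omega+dd^c\varphi\geq0$,
$$\theta+4\epsilon\omega+dd^c(\Phi+\epsilon\varphi)\geq S\geq0 .$$
Both terms of the maximum are thus $(\theta+4\epsilon\omega)$-psh, so the current
$R=\theta+4\epsilon\omega+dd^c\psi$ is positive. Near the support of $\chi$ we have
$\Phi+\epsilon\varphi\geq\epsilon\varphi\geq\varphi$, hence
$\psi=\Phi+\epsilon\varphi$ and $R\geq S$. It follows that
$R\geq\chi R\geq\chi S$ on $X$, which means $\theta+dd^c\psi\geq\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
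We may assume $p\leq n$. If $H^p(X,K_X\otimes L\otimes\cI(\varphi))$ were nonzero,
\eqref{eq:dolbeault} would give a $\varphi$-minimal form $f$ with $\|f\|_\varphi=1$.
Proposition~\ref{prop:lower} for $\mu=|f|^2e^{-\varphi}dV$ would then contradict
Proposition~\ref{prop:upper}. So this group vanishes. Finally,
$\cI_+(\varphi)=\cI(\varphi)$ by \cite{GZ1} or Proposition~\ref{prop:open}.
\end{proof}

\section{Appendix}

We include a proof of the equality of Guan and Zhou, which was used only in the
last sentence above. Nothing here is new: the cut-off method is that of
\cite{GZ2}, and its combination with the Donnelly-Fefferman estimate can be found
in \cite[Section 4]{NW}.

That estimate (\cite{DF}; see \cite{Blo} or \cite[Theorem 4.1]{NW}) reads as
follows. Let $\Omega\subset\mathbb C^n$ be a ball. Let $w$ and $\eta$ be smooth
strictly psh functions on $\Omega$ with
$i\partial\eta\wedge\dbar\eta<dd^c\eta$. For every smooth $\dbar$-closed
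$(0,1)$-form $v$ there is a solution of $\dbar u=v$ with
\begin{equation}\label{eq:df}
\int_\Omega|u|^2e^{-w}\leq C_0\int_\Omega|v|^2_{dd^c\eta}\,e^{-w},
\end{equation}
where $C_0$ is a numerical constant.

\begin{prop}\label{prop:open}
We have $\cI_+(\varphi)=\cI(\varphi)$.
\end{prop}

\begin{proof}
The inclusion $\cI_+(\varphi)\subset\cI(\varphi)$ is clear. Let
$F\in\cI(\varphi)_x$. After adding a smooth function to $\varphi$, we find a ball
$\Omega$ around $x$ with $\int_\Omega|F|^2e^{-\varphi}<\infty$, on which $\varphi$ is
the decreasing limit of negative smooth strictly psh functions $w_k$. For $s>0$ put
$$\delta(s)=\int_{\Omega\cap\{s\varphi\leq-1\}}|F|^2e^{-\varphi},$$
which tends to $0$ with $s$. Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$
for $t\leq-2$ and to $1$ for $t\geq-1$. We apply \eqref{eq:df} with
$$w=(1+s)w_k,\qquad\eta=-\log(-w_k),\qquad v=\dbar\big(\chi(sw_k)F\big).$$
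Since $v=-sw_k\chi'(sw_k)F\,\dbar\eta$, we have $|v|_{dd^c\eta}\leq C|F|$, and $v$
vanishes outside $\{s\varphi\leq-1\}$. On the support of $\chi(sw_k)$ we have
$e^{-w}\leq e^2e^{-\varphi}$. So the solution satisfies
$\int_\Omega|u|^2e^{-w}\leq C\delta(s)$, and the holomorphic function
$F_{s,k}=\chi(sw_k)F-u$ satisfies
$$\int_\Omega|F_{s,k}|^2e^{-(1+s)w_k}\leq C,\qquad
\int_\Omega|F_{s,k}-F|^2\leq C\delta(s),$$
with constants independent of $s$ and $k$.

Let $k\to\infty$. Montel's theorem and Fatou's lemma give a section $F_s$ of
$\cI((1+s)\varphi)$ on $\Omega$ with $\int_\Omega|F_s-F|^2\leq C\delta(s)$. Thus
$F_s\to F$ locally uniformly on $\Omega$ as $s\to0$. Every ideal of
$\mathcal O_{X,x}$ is closed under such limits \cite[Section 6.3]{Hor}, so
$F\in\cI_+(\varphi)_x$.
\end{proof}

\end{document}
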